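\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dive}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Recovery of non-central potentials]{Recovery of non-central potentials from the classical differential cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35R30, 70F17, 53C65, 35S05}

\begin{abstract}
We solve the inverse problem of classical scattering at one energy, with the differential cross section as the data, for a class of potentials on $\R^3$ without spherical symmetry. For smooth non-trapping potentials with a repulsive Coulomb or power law tail, a cross section without rainbows determines the potential, up to a translation, outside a compact set and in any exterior region with a non-degenerate convex foliation. Central repulsive potentials and their small non-central perturbations are determined in the whole accessible region. In particular, Rutherford's formula characterizes the Coulomb potential with no a priori symmetry assumption.
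\end{abstract}

\maketitle

\section{Introduction}

We prove here that the angular distribution of classical particles of one energy, scattered by a smooth potential in $\R^3$ with a repulsive tail, determines the potential up to a translation, without assuming that the potential is central. If the distribution has no rainbows, the potential is determined near infinity, and the determination continues inwards as long as there is a convex foliation satisfying a non-degeneracy condition.

In a scattering experiment one chooses the direction of a uniform beam and counts the particles leaving in each direction. The impact parameter of an individual particle is not observed. For a central potential with a monotone deflection function it can be computed by integrating the cross section, and an Abel inversion then gives the potential. This is the theorem of Firsov \cite{Firsov} and of Keller, Kay and Shmoys \cite{KKS}; see \cite{Buck} for its use with molecular beams. Nicoleau \cite{Nicoleau} recently proved a semiclassical version, again for central potentials. Without symmetry the cross section gives only a Jacobian determinant of the scattering map. For a hard strictly convex obstacle this determinant is essentially the Gauss curvature, and the question reduces to the Minkowski problem, as observed by Keller \cite{Keller}.

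For non-central potentials, the fixed energy uniqueness theorems for Newton's equation that we know of take the scattering map, including the impact parameters, as given. Novikov \cite{Novikov} treated compactly supported potentials at a large energy, and Jollivet \cite{Jollivet} those which are central outside a ball. For compactly supported potentials the large energy can be replaced by a convex foliation, using the work of Stefanov, Uhlmann and Vasy \cite{SUV}; see \cite{Nicoleau}. To our knowledge the non-central problem with the cross section as the data has been open.

We now describe the setting. A trajectory is a solution of
$$
\ddot z=-\nabla V(z),\qquad \tfrac12|\dot z|^2+V(z)=\tfrac12,\qquad z\in\R^3;
$$
any other positive energy reduces to this one by scaling $V$. We call $V\in C^\infty(\R^3)$ {\em admissible} if it is non-trapping, that is, every trajectory tends to infinity as $t\to\pm\infty$, and if
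\begin{equation}\label{eq:tail}
V(z)=|z|^{-\alpha}\,\Psi(1/|z|,z/|z|)\ \text{ for } |z|\geq1,\qquad \Psi(0,\cdot)=c_0,
\end{equation}
with $\Psi\in C^\infty([0,1]\times\Sp^2)$ and constants $\alpha,c_0>0$, which are not assumed known. The Coulomb case is $\alpha=1$. Only the leading term at infinity is required to be central, and there is no analyticity assumption. The trajectories see $V$ only in the {\em accessible region} $\{V<1/2\}$. This region is connected, since a trajectory reaching its boundary retraces its path, and no trajectory is trapped.

Every trajectory has incoming and outgoing directions and impact vectors
$$
\theta=\lim_{t\to-\infty}\dot z,\qquad \omega=\lim_{t\to+\infty}\dot z,\qquad b_\pm=\lim_{t\to\pm\infty}\dot z\times(z\times\dot z),
$$
and $\theta\in\Sp^2$, $b_-\in\theta^\perp$ parameterize the trajectories; see Section~\ref{sec:infinity}. The {\em cross section} of $V$ is the family of measures
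$$
\sigma_\theta(A)=\operatorname{area}\{b\in\theta^\perp:\ \omega(\theta,b)\in A\},\qquad A\subset\Sp^2\setminus\{\theta\},\quad \theta\in\Sp^2.
$$
Translating $V$ does not change it. We call the cross section {\em rainbow-free} if each $\sigma_\theta$ has a locally bounded density on $\Sp^2\setminus\{\theta\}$. That density is the differential cross section. This condition on the data takes the place of the monotonicity of the deflection function in the central problem.

The first result needs no further geometric hypothesis.

\begin{thm}\label{thm:exterior}
Let $V$ and $\tilde V$ be admissible potentials with the same rainbow-free cross section. Then there is $z_0\in\R^3$ such that $\tilde V(z+z_0)=V(z)$ for all $z$ outside a compact set.
\end{thm}

To move inwards we use a foliation by closed surfaces which are strictly convex with respect to the trajectories. We need it to be non-degenerate in the sense of Definition~\ref{def:nondeg}. This is an open condition, part of which says that a trajectory does not touch a leaf at a point where it touches a caustic of its beam.

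\begin{thm}\label{thm:foliation}
In the setting of Theorem~\ref{thm:exterior}, suppose that an exterior region $O\subset\{V<1/2\}$ has a non-degenerate convex foliation for $V$. Then $\tilde V(z+z_0)=V(z)$ for all $z\in O$.
\end{thm}

The foliation hypothesis is imposed on only {\em one} of the potentials, and they are not assumed to be close. The next theorem gives a class of non-central potentials for which $O$ is the whole accessible region.

\begin{thm}\label{thm:open}
Let $V_c(|z|)$ be an admissible central potential with a rainbow-free cross section, and with $V_c'<0$ wherever $V_c\leq1/2$. Fix a ball. If $h\in C^\infty$ is supported in this ball and is sufficiently small in $C^2$, then $V=V_c+h$ is admissible, and every admissible potential with the same cross section as $V$ has, after a translation, the same accessible region as $V$ and equals $V$ there.
\end{thm}

Theorem~\ref{thm:foliation} also shows that spherical symmetry can be deduced from the data.

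\begin{cor}\label{cor:central}
If an admissible $V$ has a rainbow-free cross section whose density depends only on the angle $\Theta$ between $\theta$ and $\omega$, then $V$ is central about some point $z_0$ in its accessible region. If the density is Rutherford's, $c_0^2/(4\sin^4(\Theta/2))$, then $V(z)=c_0/|z-z_0|$ for $|z-z_0|\geq 2c_0$.
\end{cor}

For $\alpha>1$, let $f_\hbar(\theta,\omega)$ be the scattering amplitude of $-\frac{\hbar^2}{2}\Delta+V$ at energy $1/2$. Robert and Tamura \cite{RT} proved that if the energy is non-trapping, and $\omega\neq\theta$ is a regular value of $\omega(\theta,\cdot)$ with exactly one preimage, then $|f_\hbar(\theta,\omega)|^2$ tends to the classical differential cross section as $\hbar\to0$. With Lemma~\ref{lemma:diffeo} below this gives a non-central counterpart of the result in \cite{Nicoleau}.

\begin{cor}
Let $V,\tilde V$ be admissible, with exponents greater than $1$ and rainbow-free cross sections. If $|f_\hbar|^2-|\tilde f_\hbar|^2\to0$ as $\hbar\to0$ for all $\theta\neq\omega$, then the classical cross sections agree, so Theorems~\ref{thm:exterior}--\ref{thm:open} apply.
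\end{cor}

The mechanism is as follows. Equality of the cross sections is a Monge--Amp\`ere equation for the generating functions of the scattering maps, so their difference $\rho$ solves a linear equation on the four-dimensional space of trajectories. This equation is ultrahyperbolic, and its energy is indefinite. On the other hand, the pseudolinearization of Stefanov and Uhlmann \cite{SU} expresses $d\rho$ through weighted X-ray transforms of a function of three variables. The ellipticity found by Uhlmann and Vasy \cite{UV}, in the large parameter form due to Vasy \cite{Vasy}, then implies that {\em two of the four components of $d\rho$ are small relative to the other two} in exponentially weighted norms. In the two remaining directions the equation is hyperbolic, and an energy estimate closes.

We do not know whether non-degeneracy can be dropped from Theorem~\ref{thm:foliation}, and we do not treat cross sections with rainbows.

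\section{Determining the expansion at infinity}\label{sec:infinity}

\subsection{The space of trajectories}

We begin with the direct problem, in a form that covers all $\alpha>0$. By \eqref{eq:tail}, $V$ is a symbol of order $-\alpha$ and $z\times\nabla V$ is a symbol of order $-\alpha-1$.

\begin{lemma}\label{lemma:limits}
Let $V$ depend smoothly on parameters, with these symbol estimates holding uniformly for all its parameter derivatives. Let $z(t)$, $t\geq0$, be a smooth family of trajectories with $|z(t)|\geq c\langle t\rangle$. Then $\dot z$, $z/t$ and $z\times\dot z$ converge as $t\to\infty$, locally uniformly with all parameter derivatives.
\end{lemma}

\begin{proof}
Suppose that the parameter derivatives of $z$ of order less than $k$ are $O(\langle t\rangle)$. A derivative $Y$ of order $k$ then solves $\ddot Y=O(\langle t\rangle^{-2-\alpha})Y+O(\langle t\rangle^{-1-\alpha})$, and Gronwall's inequality for $|Y|/\langle t\rangle$ gives $Y=O(\langle t\rangle)$. Hence all parameter derivatives of $\ddot z=-\nabla V$ and of $\frac{d}{dt}(z\times\dot z)=-z\times\nabla V$ are $O(\langle t\rangle^{-1-\alpha})$, which is integrable.
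\end{proof}

Outside a large ball $\frac{d^2}{dt^2}|z|^2\geq1$. Together with non-trapping, this shows that the lemma applies near every trajectory, in both time directions, and that the flow acts freely and properly on the energy surface. The quotient $\cR$ is a four-dimensional manifold, with a symplectic form $\Omega$ induced by $d(\xi\cdot dz)$, $\xi=\dot z$. On the sphere $|z|=r$ we have $\xi\cdot dz=(L\times y)\cdot dy$, where $y=z/r$ and $L=z\times\xi$. Letting $r\to\infty$ at the incoming and at the outgoing crossing gives
\begin{equation}\label{eq:symplectic}
\Omega=-d(b_-\cdot d\theta)=-d(b_+\cdot d\omega).
\end{equation}

A distant trajectory is described by its point $Ry$ closest to the origin and its direction $u$ there, with $(y,u)$ an orthonormal pair. Rescaling space and time by $R$ replaces $V$ by
$$
V(Rz)=\ep W_\delta(z),\qquad W_\delta(z)=|z|^{-\alpha}\Psi(\delta/|z|,z/|z|),\qquad \ep=R^{-\alpha},\quad\delta=R^{-1}.
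$$
We apply Lemma~\ref{lemma:limits} with $\ep,\delta\geq0$ as independent small parameters. At $\ep=0$ the trajectory is a line, and $\pa_\ep(\omega-\theta)=-\int\nabla W_\delta(y+tu)\,dt$. Therefore
\begin{equation}\label{eq:far}
\theta=u+O(\ep),\qquad b_\pm=R\,(y+O(\ep)),\qquad \omega-\theta=\ep\,(\kappa y+O(\ep+\delta)),
\end{equation}
where $\kappa=c_0\alpha\int(1+t^2)^{-1-\alpha/2}\,dt>0$, and the $O$ terms are smooth functions of $(\ep,\delta,y,u)$.

By \eqref{eq:symplectic}, $(\theta,b_-):\cR\to T\Sp^2$ is a local diffeomorphism. The trajectories meeting a given closed ball form a compact set. So by \eqref{eq:far} this map is proper, and it is one-to-one over large $|b_-|$. It is thus a diffeomorphism. Let
$$
Q=\{(\theta,\omega)\in\Sp^2\times\Sp^2:\ \theta\neq\omega\}.
$$

\begin{lemma}\label{lemma:diffeo}
The cross section is rainbow-free if and only if $q=(\theta,\omega)$ is a diffeomorphism of $\cR$ onto $Q$. For this it suffices that $\pa_b\omega$ be invertible wherever $\omega\neq\theta$.
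\end{lemma}

\begin{proof}
Fix $\theta$ and let $U=\{b:\omega(\theta,b)\neq\theta\}$. If the density of $\sigma_\theta$ is locally bounded, then for small discs $\Delta$ about a point of $U$ we have
$$
\operatorname{area}\Delta\leq\sigma_\theta(\omega(\theta,\Delta))\leq C\int_\Delta|\det\pa_b\omega|\,db,
$$
so $\pa_b\omega$ is invertible on $U$. Now assume this invertibility. Since $\omega\to\theta$ as $b\to\infty$, the map $U\to\Sp^2\setminus\{\theta\}$ is proper, hence a covering. Each component of $U$ is therefore mapped diffeomorphically, and is simply connected. By \eqref{eq:far} one component contains the exterior of a disc, so it is the whole plane. Thus $q$ is a diffeomorphism onto $Q$. In that case the density is smooth.
\end{proof}

For a rainbow-free cross section we identify $\cR$ with $Q$, so that $b_\pm$ are functions of $(\theta,\omega)$. The differential cross section is $|\det B|$, where
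$$
B=\pa_\omega b_-:T_\omega\Sp^2\to T_\theta\Sp^2.
$$
By \eqref{eq:symplectic} the form $b_-\cdot d\theta-b_+\cdot d\omega$ is closed. Writing tangent vectors to $Q$ as $Y=(Y_\theta,Y_\omega)$, we get
\begin{equation}\label{eq:Omega-B}
\pa_\theta b_+=-B^T,\qquad \Omega(Y,Y')=Y_\theta\cdot BY'_\omega-Y'_\theta\cdot BY_\omega.
\end{equation}

\subsection{The homogeneous terms}

The expansion of $V$ is recovered term by term, as is done from the quantum scattering matrix in \cite{JS,WY}. Here the X-ray transform of a term is not part of the data, and we only obtain a differential equation for it. Objects associated with $\tilde V$ carry a tilde.

\begin{prop}\label{prop:jets}
Under the hypotheses of Theorem~\ref{thm:exterior} there is $z_0$ such that $\tilde V(\cdot+z_0)-V$ is a Schwartz function.
\end{prop}

\begin{proof}
By \eqref{eq:far}, $\sigma_\theta(\{|\omega-\theta|>s\})\sim\pi(\kappa/s)^{2/\alpha}$ as $s\to0$. So $\alpha$ and $c_0$ are the same for the two potentials.

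Let $w=\omega-(\omega\cdot\theta)\theta$, and write $b_-=R\beta$, where $R$ is large and $\beta$ lies in an annulus about the unit circle of $\theta^\perp$. By the rescaling above, $w/\ep$ is smooth in $(\theta,\beta,\ep,\delta)$, and at $\ep=\delta=0$ it equals $w_0=\kappa|\beta|^{-\alpha-1}\beta$.

Suppose that the expansion of $\tilde V-V$ has a first non-zero term $h$, homogeneous of degree $-\alpha-j$, $j\geq1$. Then $\tilde V(Rz)=\ep W_\delta(z)+\mu H_\delta(z)$, with $\mu=\ep\delta^j$ and $H_0=h$. Treating $\mu$ as a third parameter in Lemma~\ref{lemma:limits}, we obtain
$$
(\tilde w-w)/\ep=\delta^j(-\nabla_\beta U+o(1)),\qquad U(\beta)=\int h(\beta+t\theta)\,dt,
$$
with all derivatives in $\beta$, as $R\to\infty$.

The diffeomorphism $\tilde\omega(\theta,\cdot)^{-1}\circ\omega(\theta,\cdot)$ of the plane $\theta^\perp$ preserves area, because the cross sections agree. In the variable $\beta$ it has on the annulus the form
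$$
\beta\mapsto\beta+\delta^j(g+o(1)),\qquad g=(\pa_\beta w_0)^{-1}\nabla_\beta U.
$$
Its Jacobian is one, so $\dive g=0$. The image of the unit circle encloses area $\pi$, so the flux of $g$ through that circle is zero.

In polar coordinates $(r,\varphi)$ on $\theta^\perp$, write $U=r^{-k}\psi(\varphi)$, $k=\alpha+j-1$. Then $\pa_\beta w_0=\kappa r^{-\alpha-1}\diag(-\alpha,1)$ and $\kappa g=r^{1-j}(\alpha^{-1}k\psi\,e_r+\psi'e_\varphi)$. The two conditions become
\begin{equation}\label{eq:ode}
\psi''+\frac{(2-j)(\alpha+j-1)}{\alpha}\,\psi=0,\qquad\int_0^{2\pi}\psi\,d\varphi=0.
\end{equation}
For fixed $j$, the complex-valued functions $h|_{\Sp^2}$ for which \eqref{eq:ode} holds for every $\theta$ form a closed rotation invariant subspace of $C^\infty(\Sp^2)$. If our $h$ has a non-zero spherical harmonic component of degree $l$, this subspace contains all spherical harmonics of degree $l$, in particular $(y_1+iy_2)^l$. For that function and $\theta=(0,0,1)$,
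$$
\psi=e^{il\varphi}\int(1+t^2)^{-(\alpha+j+l)/2}\,dt.
$$
Thus $l\geq1$ and $\alpha l^2=(2-j)(\alpha+j-1)$, which forces $j=l=1$.

Consequently $h=-z_0\cdot\nabla(c_0|z|^{-\alpha})$ for some $z_0$. Replacing $\tilde V$ by $\tilde V(\cdot+z_0)$ removes this term, and the same argument shows that no other term remains.
\end{proof}

\section{Proof of Theorem~\ref{thm:exterior} and Theorem~\ref{thm:foliation}}

\subsection{Convex foliations and non-degeneracy}

A {\em convex foliation} of an open set $O\subset\{V<1/2\}$ is given by a smooth proper function $x:O\to(x_0,\infty)$ without critical points, with the following two properties. First, for some $R_0$ we have $\{x\geq\log R_0\}=\{|z|\geq R_0\}$, and $x=\log|z|$ on this set. Second, $\dot x=0$ implies $\ddot x>0$ along trajectories.

We identify $O$ with $(x_0,\infty)_x\times\Sp^2_y$, in such a way that $y=z/|z|$ for large $x$. Let $n=\sqrt{1-2V}$, let $u$ be the unit direction of motion, and parameterize trajectories so that
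\begin{equation}\label{eq:X}
\frac{dz}{ds}=e^xu,\qquad\frac{du}{ds}=e^x(\nabla\log n)^\perp,
\end{equation}
where $\perp$ denotes the projection onto $u^\perp$. This defines a vector field $X$ on $O\times\Sp^2\subset\R\times\Sp^2\times\Sp^2\subset\R^7$, with flow $\phi_s$. Let $\pi:O\times\Sp^2\to\cR$ be the natural projection.

A trajectory $\gamma$ tangent to a leaf stays in $O$, and $x$ increases on both sides of the point of tangency. We call this point the turning point and put $s=0$ there. We write $Z_0=Z_0(\gamma)\in O\times\Sp^2$ for the position and direction, and $m=m(\gamma)$ for the value of $x$, at that point. By means of $m$, $y$ and the direction of $dy/ds$, these trajectories form an open subset of $\cR$ which is the product of $(x_0,\infty)_m$ and the unit tangent bundle of $\Sp^2$.

All these cylinders carry product metrics and measures. {\em Bounded} will mean bounded with all derivatives on $x\geq x_1$, or on $m\geq x_1$, for each $x_1>x_0$, and uniformity is understood on the same sets. As $x\to\infty$, $X$ converges with all derivatives to the vector field of free motion, for which $dx/ds=u\cdot y$, $dy/ds=u-(u\cdot y)y$ and $du/ds=0$. So $X$ is bounded, the convexity is uniform, and
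\begin{equation}\label{eq:convex}
x(\gamma(s))-m(\gamma)\geq c\min(s^2,|s|).
\end{equation}
For large $m$ we have $\Omega=d(e^mn\,u\cdot dy)$. Hence $e^{-m}\Omega$ is bounded and uniformly non-degenerate.

Let $\Lambda\subset T_\gamma\cR$ be the Lagrangian plane of variations which fix the position in $Z_0$ and change only the direction. Let $Y_\gamma\in\Lambda$ be the variation which tilts the direction towards the unit normal of the leaf. Consider the quadratic form
$$
K(Y)=Y_\theta\cdot BY_\omega
$$
on $T_\gamma\cR$. Up to a constant factor it is the metric of signature $(2,2)$ which Kim and McCann \cite{KM} associate with a cost function, here the generating function of the scattering map.

\begin{Def}\label{def:nondeg}
A convex foliation is {\em non-degenerate} if, for every trajectory $\gamma$ tangent to a leaf, $K|_\Lambda$ is non-degenerate and $K(Y_\gamma)\neq0$.
\end{Def}

By \eqref{eq:Omega-B}, the bilinear form of $K|_\Lambda$ is $Y_\theta\cdot BY'_\omega$. So the first condition says that $d\theta$ and $d\omega$ are injective on $\Lambda$. In other words, $\gamma$ does not touch the caustic of the incoming beam $\theta$, or of the outgoing beam $\omega$, at its turning point.

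For a function on $Q$ we regard the mixed Hessian $\pa_\theta\pa_\omega$ as a map $T_\omega\Sp^2\to T_\theta\Sp^2$, and we set
$$
P_0=e^{(1-\alpha)m}\tr(B^{-1}\pa_\theta\pa_\omega),\qquad p_0(\zeta)=e^{(1-\alpha)m}\,\zeta_\omega\cdot B^{-1}\zeta_\theta.
$$
For a quadratic form $p$ on covectors, with bilinear form $p(\cdot,\cdot)$, define the energy density
$$
\cE_p(\zeta)=2p(\zeta,dm)^2-p(\zeta)\,p(dm).
$$
Let $\Lambda^\circ=\Omega(\cdot,\Lambda)$ be the annihilator of $\Lambda$.

\begin{lemma}\label{lemma:energy}
The operator $P_0$ has bounded coefficients. The function $\log|z|$ defines a non-degenerate convex foliation outside a sufficiently large ball. For any non-degenerate convex foliation, $\cE_{p_0}$ is uniformly positive definite on $\Lambda^\circ$.
\end{lemma}

\begin{proof}
By \eqref{eq:Omega-B}, $p_0(\Omega(\cdot,Y))=-e^{(1-\alpha)m}K(Y)$. Also $\Omega(\cdot,Y_\gamma)$ is a non-zero multiple of $dm$, since both measure the displacement of the turning point normal to the leaf. So non-degeneracy means that $p_0|_{\Lambda^\circ}$ is non-degenerate and $p_0(dm)\neq0$.

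For large $m=\log R$ we use on $Q$ the coordinates $t=\log|w|$ and $(w/|w|,\theta)$. By \eqref{eq:far}, $t+\alpha m$ and this orthonormal pair are smooth functions of $(\ep,\delta,y,u)$, equal to $\log\kappa$ and $(y,u)$ at $\ep=\delta=0$. Since $\pa_m=-\alpha\ep\pa_\ep-\delta\pa_\delta$, the change of coordinates and its inverse have bounded differentials.

These are polar coordinates about the diagonal, so $|w|$ times any smooth vector field on $\Sp^2\times\Sp^2$ is bounded. Let $\pa_\varphi$ generate the rotation of $y$ about $u$. The unit derivatives in $\omega$ along $w$ and across $w$, multiplied by $|w|$, tend to $-\alpha^{-1}\pa_m$ and $\pa_\varphi$ as $m\to\infty$. The corresponding derivatives in $\theta$ tend to the negatives of these. Moreover $R^\alpha|w|$ and $R^{\alpha+1}B^{-1}$ are smooth in $(\ep,\delta,y,u)$, with limits $\kappa$ and, in the same basis, $\kappa\diag(-\alpha,1)$. Thus $P_0$ has bounded coefficients, and
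$$
p_0(\zeta)\to\kappa^{-1}\big(\alpha^{-1}\zeta(\pa_m)^2-\zeta(\pa_\varphi)^2\big)\qquad\text{as }m\to\infty.
$$

The plane $\Lambda$ tends to the corresponding plane for straight lines, which is spanned by the rotations of $(y,u)$ about $y$ and about $y\times u$. So $\zeta(\pa_m)$ and $\zeta(\pa_\varphi)$ are coordinates on the limit of $\Lambda^\circ$. This proves the second claim, and shows that $p_0|_{\Lambda^\circ}$ has signature $(1,1)$ in the limit.

For a non-degenerate foliation the signature is then $(1,1)$ everywhere, by connectedness. Choose $0\neq\zeta_1\in\Lambda^\circ$ with $p_0(\zeta_1,dm)=0$. Then $p_0(\zeta_1)p_0(dm)<0$, and
$$
\cE_{p_0}(a_0\,dm+a_1\zeta_1)=a_0^2\,p_0(dm)^2-a_1^2\,p_0(\zeta_1)p_0(dm)
$$
is positive definite. The same holds in the limit $m\to\infty$, which gives uniformity.
\end{proof}

Both theorems follow from the next statement.

\begin{prop}\label{prop:step}
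Let $V,\tilde V$ be admissible with the same rainbow-free cross section, and let $\tilde V-V$ be a Schwartz function. Let $x$ define a non-degenerate convex foliation for $V$. Let $x_0<x_*\leq\infty$, and if $x_*$ is finite assume that $\tilde V=V$ on $\{x\geq x_*\}$. Then $\tilde V=V$ on $\{x>x_3\}$ for some $x_3<x_*$.
\end{prop}

Indeed, translate $\tilde V$ as in Proposition~\ref{prop:jets}. Taking $x=\log|z|$ and $x_*=\infty$ gives Theorem~\ref{thm:exterior}. In Theorem~\ref{thm:foliation}, the infimum of the levels beyond which $\tilde V=V$ is then finite, and by the proposition it cannot exceed $x_0$. The rest of this section proves Proposition~\ref{prop:step}.

\subsection{The linear equation and the pseudolinearization}

Fix $x_1\in(x_0,x_*)$ such that on $\{x\geq x_1\}$ we have $\tilde V<1/2$ and the leaves are uniformly convex for $\tilde V$ as well. We will choose $x_1<x_2<x_3<x_*$, with $x_2$ sufficiently close to $x_*$ (sufficiently large if $x_*=\infty$).

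We call a function of $\gamma$ {\em negligible} in the following cases. If $x_*=\infty$, it must be $O(e^{-Nm})$ for every $N$. If $x_*<\infty$, it must vanish for $m\geq x_*$ and tend to zero uniformly as $m\uparrow x_*$. Multiplication by a power of $e^m$ preserves this property. The letter $\eta$ denotes negligible functions.

Regard $q$ and $\tilde q$ as functions on phase space near $Z_0$, and $b_\pm$ and $\tilde b_\pm$ as functions on $Q$ near $q(\gamma)$. We need the following fact.
\begin{itemize}
\item[$(*)$] On neighborhoods of radius $ce^{-\alpha m}$, the derivatives of each order of these maps are bounded by powers of $e^m$. At the centers, the derivatives of $\tilde q-q$ and of $\tilde b_\pm-b_\pm$ are negligible.
\end{itemize}
For large $m$ this follows from Lemma~\ref{lemma:limits}, applied to $\ep W_\delta+\mu H_\delta$ with $\mu=\ep\delta^j$ and $j$ arbitrary, and from the change of coordinates in the proof of Lemma~\ref{lemma:energy}. Near a finite $x_*$ it follows from smoothness and compactness, because the trajectories with $m>x_*$ are common to the two potentials.

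The one-form
$$
\varrho=(\tilde b_--b_-)\cdot d\theta-(\tilde b_+-b_+)\cdot d\omega
$$
on $Q$ is closed. Locally $\varrho=d\rho$, and $\pa_\theta\pa_\omega\rho=\tilde B-B$. The determinants of $B$ and $\tilde B$ have the same non-zero absolute value. They have the same sign near the diagonal, and $Q$ is connected, so they are equal. For $2\times2$ matrices,
$$
\tr\big(\operatorname{adj}(B+\tilde B)(\tilde B-B)\big)=2(\det\tilde B-\det B).
$$
By $(*)$ we may assume that $B+\tilde B$ is invertible on $m\geq x_2$, and there we obtain
\begin{equation}\label{eq:P}
P\rho=0,\qquad P=2e^{(1-\alpha)m}\tr\big((B+\tilde B)^{-1}\pa_\theta\pa_\omega\big).
\end{equation}
The operator $P$ has bounded coefficients and no term of order zero. The quadratic form $p$ of its principal part differs from $p_0$ by a negligible amount.

Next we relate $\varrho$ to an X-ray transform. On $x\geq x_1$ put
$$
f=\log(\tilde n/n),\qquad F=e^x\nabla f\in\R^3.
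$$
These decay, with all derivatives, faster than any power of $e^{-x}$. By \eqref{eq:X}, $\tilde X-X=(0,F^\perp)$, where we split $\R^7$ into the position component $(x,y)$ and the direction component $u$. Extend $X$ and $\tilde X$ from $x\geq x_1$ to vector fields on $\R\times\Sp^2\times\Sp^2$ with globally bounded derivatives.

A scalar or matrix weight $a(\gamma,s)$ is {\em tame} if each of its derivatives is $O(e^{C|s|})$, uniformly on $m>x_1$, with $C$ depending on the derivative. We write
$$
I_aF(\gamma)=\int_\R a(\gamma,s)F(\gamma(s))\,ds.
$$

As in \cite{SU}, we differentiate $Z(s)=\tilde\phi_{-s}(\phi_s(Z_0))$ to get
$$
Z'(s)=-d\tilde\phi_{-s}\big|_{\phi_s(Z_0)}(0,F^\perp)=a(\gamma,s)F(\gamma(s)).
$$
By Gronwall's inequality the weight $a$ defined by this formula is tame. By \eqref{eq:convex}, $\int|Z'|\,ds$ is negligible. So the limits $Z_\pm=Z(\pm\infty)$ exist, and
$$
D:=Z_+-Z_-=I_aF.
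$$
We write $D=(D',D'')$ for its position and direction components.

At $s=0$ we have $aF=-(0,F^\perp)$. Also $\int u(s)\cdot F(\gamma(s))\,ds=0$, since the integrand is the derivative of $f(\gamma(s))$. Subtracting $(0,u(0))$ times this vanishing integral, we find
\begin{equation}\label{eq:D}
D+(0,I_1F)=I_{a_1}F,\qquad a_1\ \text{tame},\quad a_1(\gamma,0)=0.
\end{equation}

If the scattering maps were known to agree, $Z_+$ and $Z_-$ would lie on one trajectory of $\tilde V$. In our problem their difference measures $\varrho$.

\begin{lemma}\label{lemma:pointwise}
If $x_2$ is close enough to $x_*$, then on $m\geq x_2$
\begin{equation}\label{eq:pointwise}
e^{-m}|\varrho|\leq C|D|,\qquad e^{-2m}\cE_p(\varrho)\geq c|D|^2-C|D'|^2.
\end{equation}
\end{lemma}

\begin{proof}
The points $Z(s)$ are within a negligible distance of $Z_0$. By uniform convexity the integral curves of $\tilde X$ through them stay in $x>x_1$, so they are trajectories of $\tilde V$. The one through $Z(s)$ passes through $\phi_s(Z_0)$. For large $s>0$ this point is outgoing and at a large distance $r$ from the origin, and beyond it the velocity and angular momentum change by $O(r^{-\alpha})$. Letting $s\to\infty$, we see that the $\tilde V$-trajectory through $Z_+$ has the same outgoing data $(\omega,b_+)$ as $\gamma$. In the same way, the one through $Z_-$ has the same incoming data as $\gamma$. Thus, with $q(\gamma)=(\theta,\omega)$, there are $\theta',\omega'$ such that
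$$
\begin{aligned}
\tilde q(Z_-)&=(\theta,\omega'),&\qquad \tilde b_-(\theta,\omega')&=b_-(\theta,\omega),\\
\tilde q(Z_+)&=(\theta',\omega),&\qquad \tilde b_+(\theta',\omega)&=b_+(\theta,\omega).
\end{aligned}
$$

The vector $D$ differs by $O(\eta|D|)$ from its orthogonal projection onto the tangent space of phase space at $Z_0$. Let $Y'\in T_\gamma\cR$ be the image of this projection under $d\pi$. By $(*)$ and the mean value theorem,
$$
(\theta'-\theta,\ \omega-\omega')=\tilde q(Z_+)-\tilde q(Z_-)=(Y'_\theta,Y'_\omega)+O(\eta|D|).
$$
Using $(*)$ again, and \eqref{eq:Omega-B}, we get at $(\theta,\omega)$
$$
\begin{aligned}
\tilde b_--b_-&=\tilde b_-(\theta,\omega)-\tilde b_-(\theta,\omega')=BY'_\omega+O(\eta|D|),\\
\tilde b_+-b_+&=\tilde b_+(\theta,\omega)-\tilde b_+(\theta',\omega)=B^TY'_\theta+O(\eta|D|).
\end{aligned}
$$
That is, $\varrho=\Omega(\cdot,Y')+O(\eta|D|)$.

The differential $d\pi$ at $Z_0$ is bounded, and it maps the variations of direction onto $\Lambda$ with a uniformly bounded inverse. Hence
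$$
e^{-m}\varrho=\zeta+O(|D'|+\eta|D|),
$$
where $\zeta\in\Lambda^\circ$ has length comparable to $|(D'')^\perp|=|D''|+O(\eta|D|)$. The claim follows from Lemma~\ref{lemma:energy} once $\eta$ and $p-p_0$ are small enough.
\end{proof}

\subsection{Weights vanishing at the turning point}

We now fix $x_2$ as above, and any $x_3\in(x_2,x_*)$. For functions of $\gamma$ we write
$$
\|h\|_j=\|e^{\tau m}h\|_{L^2(m>x_j)},\qquad j=1,2,3.
$$
The following estimate is proved by the method of \cite{UV}, with the scaling of \cite{Vasy}. We give the argument since we need uniformity on the infinite cylinder, as well as the gain for weights which vanish at $s=0$.

\begin{prop}\label{prop:gain}
Let $a$ be tame, with $a(\gamma,0)=0$. There are $C,\tau_0$ such that for $\tau\geq\tau_0$, and for all smooth $E$ supported in $x\geq x_2$ and decaying with all derivatives faster than any power of $e^{-x}$,
$$
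\|I_aE\|_2\leq C\tau^{-1/2}\|I_1E\|_1,\qquad \|e^{\tau x}E\|_{H^{-1/2}}\leq C\tau^{1/2}\|I_1E\|_1.
$$
\end{prop}

\begin{proof}
We may take $a$ and $E$ scalar and real. Let $\chi(m)$ be a cutoff supported in $m>x_1$ and equal to $1$ near $[x_2,\infty)$. For $g=e^{\tau x}E$ put
$$
T_ag=\chi e^{\tau m}I_aE=\chi\int a(\gamma,s)\,e^{-\tau(x(\gamma(s))-m)}g(\gamma(s))\,ds.
$$
Suppose first that the support of $g$ in $y$ lies in a fixed compact subset of a chart of $\Sp^2$. Using the Fourier transform in $(x,y)\in\R\times\R^2$, set
$$
|g|_\tau^2=\int(1+\tau^{-2}\zeta_0^2+\tau^{-1}|\zeta'|^2)^{-1/2}\,|\hat g(\zeta_0,\zeta')|^2\,d\zeta.
$$
For $\tau\geq1$ this dominates $\|g\|^2_{H^{-1/2}}$. We claim that
\begin{equation}\label{eq:local}
\|T_ag\|_{L^2}\leq C\tau^{-1}|g|_\tau,\qquad\|T_1g\|_{L^2}\geq c\tau^{-1/2}|g|_\tau.
\end{equation}
Split each of the weights $a$ and $1$ by a partition of unity in $s$. The central piece is supported in $|s|\leq s_0$, with $s_0$ small. The other pieces, indexed by integers $j\neq0$, are supported in intervals of length $s_0$ on which $|s|$ is comparable to $|j|s_0$.

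\smallskip
{\em The distant pieces.} Let $T$ be the operator given by the $j$th piece. The map $(\gamma,s)\mapsto\phi_s(Z_0(\gamma))$ is a diffeomorphism onto an open subset of phase space, and each derivative of its inverse is $O(e^{C|s|})$. Therefore
$$
T^*Tg(z)=\int_{\Sp^2}\int k(z,u,t)\,g(\gamma_{z,u}(t))\,dt\,du,
$$
where $\gamma_{z,u}$ is the trajectory starting at $(z,u)$, and $k$ is supported in $|t|\leq s_0$. By \eqref{eq:convex},
$$
\|k\|_{C^N}\leq C_N(\tau e^{|j|})^{C_N}e^{-c\tau|j|}.
$$
For small $s_0$ there are no conjugate points on these segments, and $(t,u)$ serve as polar coordinates about $z$. So $T^*T$ is pseudodifferential of order $-1$, and its norm from $H^{-1/2}$ to $H^{1/2}$ is controlled by one fixed $C^N$ norm of $k$; cf.\ \cite{FSU}. This is uniform along the cylinder, since $X$ is bounded. For large $\tau$, the distant pieces together contribute $O(e^{-c\tau})|g|_\tau$ to the left sides of \eqref{eq:local}.

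\smallskip
{\em The central piece.} Let $T$ now be given by the central piece. In the integral over $(\gamma,s,s')$ which expresses $\|Tg\|^2$, we introduce new variables by
$$
\gamma(s)=z=(x,y),\qquad\gamma(s')=(x+t\lambda,\,y+tv),\qquad v\in\Sp^1,
$$
with $t$ of the same sign as $s'-s$. They are smooth, since the difference quotient $(\gamma(s')-\gamma(s))/(s'-s)$ is smooth and its $y$ component is non-zero. At $s=s'=0$, the pair $(z,v)$ parameterizes the trajectories. With dots denoting $s$-derivatives at the turning point, we have to first order
$$
t=|\dot y|(s'-s),\qquad\lambda=\frac{\ddot x}{2|\dot y|}(s+s').
$$
So for small $s_0$ this is a diffeomorphism with uniform bounds, and
$$
T^*Tg(z)=\int e^{-\tau\Phi}\,A\,g(x+t\lambda,y+tv)\,dt\,d\lambda\,dv.
$$
Here $A$ and $\Phi=x(\gamma(s))+x(\gamma(s'))-2m$ are bounded functions of $(z,t,\lambda,v)$, and $\Phi$ is comparable to $t^2+\lambda^2$ on the support of $A$. For the weight $a$, the amplitude $A$ vanishes to second order at $t=\lambda=0$. For the weight $1$, it has a positive lower bound there when $z$ is near the support of $g$.

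Now scale $\hat x=\tau x$ and $(\hat y,\hat t,\hat\lambda)=\tau^{1/2}(y,t,\lambda)$. In these variables
$$
\tau T^*Tg=\int k_\tau(z,\hat t,\hat\lambda,v)\,g(\hat x+\hat t\hat\lambda,\hat y+\hat tv)\,d\hat t\,d\hat\lambda\,dv,\qquad k_\tau=e^{-\tau\Phi}A.
$$
The amplitude $k_\tau$ is Schwartz in $(\hat t,\hat\lambda)$, together with all its derivatives in $v$ and in the unscaled variable $z$, uniformly in $\tau$. In the same topology, Taylor's formula gives $k_\tau=O(\tau^{-1})$ for the weight $a$, and $k_\tau=k_\infty+O(\tau^{-1/2})$ for the weight $1$. Here $k_\infty$ is obtained by replacing $\Phi$ by its quadratic part and $A$ by its value at $t=\lambda=0$.

As a function of the displacement $W=(W_0,W')=(\hat t\hat\lambda,\hat tv)$, the Schwartz kernel is
$$
|W'|^{-2}\sum_\pm k_\tau\big(z,\pm|W'|,\pm W_0/|W'|,\pm W'/|W'|\big).
$$
Since $|W|=|\hat t|\langle\hat\lambda\rangle$, its $W$-derivatives of order $l$ are $O(|W|^{-2-l}\langle W\rangle^{-N})$ for all $N$. Its Fourier transform in $W$ is thus a symbol of order $-1$, with seminorms controlled by those of $k_\tau$. The $H^{-1/2}$ norm in the scaled variables corresponds to $|g|_\tau$. For the weight $a$ we therefore get $\tau\|Tg\|^2\leq C\tau^{-1}|g|_\tau^2$, which proves the first estimate in \eqref{eq:local}.

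To compute the symbol associated with $k_\infty$, we return to the variables $s,s'$, scaled and normalized so that $|\dot y|=1$. For $z$ near the support of $g$, and with functions $M(z,v)$ and $\nu(z,v)=\ddot x/(2|\dot y|^2)$ bounded above and below by positive constants, the symbol is
$$
\int_{\Sp^1}M\,\Big|\int e^{-(1-i\zeta_0)\nu s^2+isv\cdot\zeta'}ds\Big|^2dv
=\int_{\Sp^1}\frac{\pi M}{\nu\langle\zeta_0\rangle}\exp\Big(-\frac{(v\cdot\zeta')^2}{2\nu\langle\zeta_0\rangle^2}\Big)\,dv.
$$
The set of $v$ with $|v\cdot\zeta'|\leq\langle\zeta_0\rangle$ has measure at least $c\langle\zeta_0\rangle/\langle\zeta\rangle$. So the symbol is at least $2c\langle\zeta\rangle^{-1}$ for some $c>0$. Write it as $c\langle\zeta\rangle^{-1}$ plus the square of a real symbol of order $-1/2$. Each remainder in the symbolic calculus involves a derivative in $(\hat x,\hat y)$, and such a derivative is $O(\tau^{-1/2})$. Hence $\tau\|Tg\|^2\geq(c'-C\tau^{-1/2})|g|_\tau^2$ with $c'>0$. This completes the proof of \eqref{eq:local}.

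\smallskip
{\em Summation over charts.} For general $g$, take a finite partition of unity $\psi_i(y)$ subordinate to charts, and let $S=\sum_i|\psi_ig|_\tau$. We have
$$
T_1(\psi_ig)=\psi_i(\gamma(0))\,T_1g+T_{a^{(i)}}g,\qquad a^{(i)}=\psi_i(\gamma(s))-\psi_i(\gamma(0)).
$$
The weights $a^{(i)}$ are tame and vanish at $s=0$. So \eqref{eq:local} gives $\tau^{-1/2}S\leq C\|T_1g\|+C\tau^{-1}S$, and therefore $S\leq C\tau^{1/2}\|T_1g\|$ for large $\tau$. Since $\|T_ag\|\leq C\tau^{-1}S$ and $\|g\|_{H^{-1/2}}\leq CS$, the proposition follows.
\end{proof}

\subsection{The energy estimate}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $E$ be the product of $F$ and a cutoff which vanishes for $x\leq x_2$ and equals $1$ for $x\geq x_3$. The transforms of $E$ and of $F$ agree on $m>x_3$, and
\begin{equation}\label{eq:cutoff}
\|I_1E\|_1\leq\|I_1F\|_3+Ce^{\tau x_3}.
\end{equation}
Here and below the constants are independent of $\tau$, and the norms are finite by the rapid decay of $F$. By \eqref{eq:D} and Proposition~\ref{prop:gain},
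$$
\|D+(0,I_1F)\|_3\leq C\tau^{-1/2}\big(\|I_1F\|_3+e^{\tau x_3}\big).
$$
For large $\tau$ it follows that
\begin{equation}\label{eq:small}
\|I_1F\|_3+\tau^{1/2}\|D'\|_3\leq C\big(\|D\|_3+e^{\tau x_3}\big).
\end{equation}

Consider on $m\geq x_3$ the vector field
$$
J=2p(\varrho,dm)\,p(\varrho,\cdot)-p(\varrho)\,p(dm,\cdot).
$$
As $\varrho$ is closed, $\nabla\varrho$ is symmetric. So the terms of $\dive J$ containing $\nabla\varrho$ reduce to $2p(\varrho,dm)\,p^{ij}\nabla_i\varrho_j$. By \eqref{eq:P}, $p^{ij}\nabla_i\varrho_j=O(|\varrho|)$. Thus $|\dive J|\leq C|\varrho|^2$, while $dm(J)=\cE_p(\varrho)$. The divergence theorem for $e^{2(\tau-1)m}J$ gives
$$
2(\tau-1)\int_{m>x_3}e^{2(\tau-1)m}\cE_p(\varrho)\leq C\int_{m>x_3}e^{2(\tau-1)m}|\varrho|^2+Ce^{2\tau x_3}.
$$
We insert \eqref{eq:pointwise}, and then \eqref{eq:small}, to obtain
$$
\tau\|D\|_3^2\leq C\big(\tau\|D'\|_3^2+\|D\|_3^2+e^{2\tau x_3}\big)\leq C'\big(\|D\|_3^2+e^{2\tau x_3}\big).
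$$
So $\|D\|_3\leq Ce^{\tau x_3}$ for large $\tau$. By \eqref{eq:small}, \eqref{eq:cutoff} and Proposition~\ref{prop:gain},
$$
\|e^{\tau(x-x_3)}E\|_{H^{-1/2}}\leq C\tau^{1/2}.
$$
Pair this with $e^{-\tau(x-x_3)}\psi$, where $\psi\in C_c^\infty(\{x>x_3\})$, and let $\tau\to\infty$. We find that $F=0$ on $x>x_3$. Thus $f$ is constant on this connected set. Since $f$ vanishes at infinity, $\tilde V=V$ there.
\end{proof}

\section{Determining the potential in the whole accessible region}

It remains to verify non-degeneracy in the situations of Corollary~\ref{cor:central} and Theorem~\ref{thm:open}. For central potentials it is automatic.

\begin{lemma}\label{lemma:central}
Let $V$ be admissible, with a rainbow-free cross section. Suppose that $V$ is central and less than $1/2$ on $\{|z|\geq r_*\}$, where $r_*>0$. Then $\log|z|$ defines a non-degenerate convex foliation of $\{|z|>r'\}$ for some $r'<r_*$.
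\end{lemma}

\begin{proof}
The conditions are open, so it suffices to check them on spheres of radius $r\geq r_*$. At a point of tangency $\frac{d^2}{dt^2}|z|^2=2(1-2V-rV')$. This is positive for large $r$, and a zero would give a circular orbit. So the spheres are convex.

A trajectory tangent to such a sphere lies in the plane spanned by $y$ and $u$, and is symmetric about the axis $y$. Its signed deflection angle depends continuously on $r$, and is small and positive for large $r$. It is never $0$, by Lemma~\ref{lemma:diffeo}. It is never $\pi$, since rotations about $\theta$ would then produce distinct trajectories with the same $(\theta,\omega)$. Hence $y$ is parallel to neither $\theta$ nor $\omega$.

The plane $\Lambda$ is spanned by the infinitesimal rotations of the trajectory about $y\times u$ and about $y$. The first of these is a multiple of $Y_\gamma$, because tilting the velocity towards $y$ does not change the angular momentum to first order. It moves $\theta$ and $\omega$ by non-zero vectors in the orbital plane. The second moves them by non-zero vectors normal to that plane. Finally, $B$ is invertible and commutes with the reflection in the orbital plane. (For $r=r_*$ these symmetry statements hold by continuity.) So $K|_\Lambda$ is diagonal in this basis, with non-zero entries.
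\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:central}]
Translate $V$ so that its term of degree $-\alpha-1$ has no spherical harmonic component of degree one. For every rotation $S$, the potential $V\circ S$ has the same cross section and the same normalization. So Theorem~\ref{thm:exterior} applies to $V$ and $V\circ S$, necessarily with $z_0=0$. Using finitely many rotations which generate a dense subgroup of $SO(3)$, we see that $V$ is central outside a ball.

Let $r_*$ be the infimum of the $r>0$ such that $V$ is central and less than $1/2$ on $\{|z|\geq r\}$. Then $r_*>0$, since otherwise there would be an undeflected trajectory through the origin, or a rest point there. If $V<1/2$ on $|z|=r_*$, then Lemma~\ref{lemma:central} and Theorem~\ref{thm:foliation} give $V\circ S=V$ on $\{|z|>r'\}$ for all $S$, which contradicts the definition of $r_*$. Thus $V=1/2$ on this sphere, and its exterior is the accessible region.

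For the last assertion, smooth $c_0/|z|$ near the origin, keeping it above $1/2$ there. The result is admissible and has Rutherford's cross section. By Lemma~\ref{lemma:central}, Theorem~\ref{thm:foliation} applies to it with $O=\{|z|>2c_0\}$.
\end{proof}

For perturbations we need uniformity up to the boundary of the accessible region, where the speed vanishes.

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Take a closed ball $\mathbb B$ centered at the origin whose interior contains the given ball and $\{V_c\geq1/2\}$. Only the compact family of trajectories meeting $\mathbb B$ is affected by $h$. For small $h$ these still escape, and their asymptotic data depend continuously in $C^1$ on $h\in C^2$. So $V$ is admissible and $\pa_b\omega$ remains invertible. By Lemma~\ref{lemma:diffeo} the cross section is rainbow-free.

We foliate $O=\{V<1/2\}$ by the level sets of $V$, taking $x=\log V_c^{-1}(V)$. At a point of tangency,
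$$
\frac{d^2}{dt^2}V(z(t))=\nabla^2V(\xi,\xi)-|\nabla V|^2.
$$
For $h=0$ this equals $V_c'|\xi|^2/r-(V_c')^2$, which is negative up to and including $\pa O$. So the foliation is convex for small $h$.

Let $(z,\xi)$ be a turning point, with $\xi=|\xi|u$, and let $e$ be a unit vector tangent to the leaf and orthogonal to $u$. The Hamilton vector field there is $(|\xi|u,-\nabla V)$. Hence, modulo the direction of the flow, $Y_\gamma$ is a non-zero multiple of $Y_1=(u,0)$, and $\Lambda$ is spanned by $Y_1$ and $Y_2=(0,e)$. These two vectors remain tangent to the energy surface when $z\in\pa O$ and $\xi=0$. So the matrix of $K$ in the basis $Y_1,Y_2$ is continuous on the compact set
$$
\{(z,u):\ z\in\mathbb B,\ V(z)\leq1/2,\ |u|=1,\ u\perp\nabla V(z)\},
$$
and it depends continuously on $h\in C^2$. It suffices to show that for $h=0$ it is diagonal with non-zero entries.

For $z\in O$ this was shown in Lemma~\ref{lemma:central}. For $z\in\pa O$ the trajectory is radial and $\omega=-\theta$. By symmetry $B$ is a non-zero multiple of the identity of $\theta^\perp$. Transverse variations solve
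$$
\ddot Y=-r^{-1}V_c'(r)\,Y,
$$
in which the coefficient is positive. The scalar solutions with initial data $(1,0)$ and $(0,1)$ therefore have derivatives with non-zero limits as $t\to\pm\infty$. Thus $Y_1$ moves both $\theta$ and $\omega$ by non-zero multiples of $u$, and $Y_2$ moves them by non-zero multiples of $e$. This gives the required form of the matrix.

The foliation is therefore non-degenerate for small $h$, and Theorem~\ref{thm:foliation} gives $\tilde V(\cdot+z_0)=V$ on $O$. By continuity $\tilde V(\cdot+z_0)=1/2$ on $\pa O$. Its accessible region is connected, so it equals $O$.
\end{proof}

{\em Thus, for the potentials of Theorem~\ref{thm:open} and Corollary~\ref{cor:central}, the cross section at one energy determines everything that particles of this energy can probe, except the location of the scatterer.}

\begin{thebibliography}{99}

\bibitem{Buck} U. Buck, Inversion of molecular scattering data, {\em Rev. Mod. Phys.} 46 (1974), 369--389.

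\bibitem{Firsov} O. B. Firsov, Determination of the forces acting between atoms using the differential effective cross section for elastic scattering, {\em Zh. Eksp. Teor. Fiz.} 24 (1953), 279--283.

\bibitem{FSU} B. Frigyik, P. Stefanov and G. Uhlmann, The X-ray transform for a generic family of curves and weights, {\em J. Geom. Anal.} 18 (2008), 89--108.

\bibitem{Jollivet} A. Jollivet, Inverse scattering at fixed energy for the multidimensional Newton equation in short range radial potentials, arXiv:1210.6552.

\bibitem{JS} M. S. Joshi and A. S\'a Barreto, Recovering asymptotics of short range potentials, {\em Comm. Math. Phys.} 193 (1998), 197--208.

\bibitem{Keller} J. B. Keller, The inverse scattering problem in geometrical optics and the design of reflectors, {\em IRE Trans. Antennas Propag.} 7 (1959), 146--149.

\bibitem{KKS} J. B. Keller, I. Kay and J. Shmoys, Determination of the potential from scattering data, {\em Phys. Rev.} 102 (1956), 557--559.

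\bibitem{KM} Y.-H. Kim and R. J. McCann, Continuity, curvature, and the general covariance of optimal transportation, {\em J. Eur. Math. Soc.} 12 (2010), 1009--1040.

\bibitem{Nicoleau} F. Nicoleau, Inverse semiclassical scattering at fixed energy, arXiv:2609.02175.

\bibitem{Novikov} R. G. Novikov, Small angle scattering and X-ray transform in classical mechanics, {\em Ark. Mat.} 37 (1999), 141--169.

\bibitem{RT} D. Robert and H. Tamura, Asymptotic behavior of scattering amplitudes in semi-classical and low energy limits, {\em Ann. Inst. Fourier} 39 (1989), 155--192.

\bibitem{SU} P. Stefanov and G. Uhlmann, Rigidity for metrics with the same lengths of geodesics, {\em Math. Res. Lett.} 5 (1998), 83--96.

\bibitem{SUV} P. Stefanov, G. Uhlmann and A. Vasy, Boundary rigidity with partial data, {\em J. Amer. Math. Soc.} 29 (2016), 299--332.

\bibitem{UV} G. Uhlmann and A. Vasy, The inverse problem for the local geodesic ray transform, {\em Invent. Math.} 205 (2016), 83--120.

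\bibitem{Vasy} A. Vasy, A semiclassical approach to geometric X-ray transforms in the presence of convexity, arXiv:2012.14307.

\bibitem{WY} R. Weder and D. Yafaev, Inverse scattering at a fixed energy for long-range potentials, arXiv:math-ph/0610016.

\end{thebibliography}

\end{document}
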